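# Hörmander's theorem for Lévy noise under the Hartman–Wintner condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which independent Lévy processes with bounded jumps can replace the Brownian motions in Hörmander's theorem. Every canonical equation satisfying the parabolic bracket condition has Schwartz transition densities if and only if the drivers themselves do, that is, if and only if they satisfy the Hartman–Wintner condition. For additive noise the same holds without independence. No density, symmetry or power-type lower bound is assumed on the Lévy measure. We also prove a Hörmander theorem for Itô equations under a logarithmic Kallenberg condition, and one for regularization by jump times, in any dimension and with brackets of any order. The proofs use neither Malliavin calculus nor Norris' lemma.

## 1. Introduction

### 1.1 Previous results

Bally and Clément [BC] ask when a jump equation with a singular intensity measure has a smooth density. For Brownian noise the answer is Hörmander's bracket condition [Hö]. For jump noise the known results fall into two groups.

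*Power-type activity.* Bismut [Bi] and Bichteler, Gravereaux and Jacod [BGJ] assume a smooth Lévy density. Picard [Pi] and Ishikawa and Kunita [IK] allow singular measures with $\int_{|z|\le r}|z|^2\nu(dz)\gtrsim r^{2-\alpha}$, for nondegenerate equations. Cass [Ca] allows brackets but needs Brownian noise. Takeuchi [Ta] and Kunita [Ku2] state bracket theorems under power-type conditions; see [HPZ, §1.1] on the estimate these rely on. The strongest theorem I know under the classical bracket condition is due to Hao, Peng and Zhang [HPZ], following Zhang [Zh]. It concerns symmetric jumps with $\nu(dz)=|z|^{-d-\alpha}dz$. Marino and Menozzi [MM] remark that "in whole generality a complete version of the Hörmander theorem in the jump case seems to lack".

*Logarithmic activity.* For a Lévy process itself the threshold is logarithmic [HW, Ka, KS]. For equations, logarithmic conditions were known in special cases:

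- linear equations [BK];
- additive noise of finite variation with a nondegenerate drift [Kul];
- dimension one [BC].

We prove Hörmander's theorem at the logarithmic threshold.

### 1.2 Notation

Write $\langle x\rangle=(1+|x|^2)^{1/2}$, $[V,W]=DW\,V-DV\,W$ and $\phi^*W=(D\phi)^{-1}\,W\circ\phi$. The time-one flow of $V$ is $e^V$.

Throughout, $V_0$ is a smooth vector field on $\mathbb R^d$ whose derivatives of order at least one are bounded. The fields $V_1,\dots,V_m$ belong to $C_b^\infty$, and $z\cdot V=\sum_{i\ge1}z_iV_i$. Let $\mathcal V_N$ consist of the fields
$$[V_{i_n},[\dots,[V_{i_1},V_{i_0}]\dots]],\qquad 0\le n\le N,\quad i_0\ge1,\quad i_1,\dots,i_n\ge0 .$$
We use the parabolic Hörmander condition, allowing polynomial degeneration at infinity:
$$\max_{W\in\mathcal V_N}|\xi\cdot W(x)|\ge C^{-1}\langle x\rangle^{-C}|\xi|\qquad(x,\xi\in\mathbb R^d).\tag{H$_N$}$$

Let $L$ be a Lévy process in $\mathbb R^m$ with bounded jumps, Gaussian covariance $Q$ and Lévy measure $\nu$. Then $|\mathbb Ee^{i\zeta\cdot L_t}|=e^{-t\psi(\zeta)}$, where
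$$\psi(\zeta)=\tfrac12\zeta\cdot Q\zeta+\int(1-\cos\zeta\cdot z)\,\nu(dz).$$
Its *Hartman–Wintner index* is
$$\kappa_{HW}=\liminf_{|\zeta|\to\infty}\frac{\psi(\zeta)}{\log|\zeta|}.$$

Let $\|\cdot\|$ be the $L^2$ norm, and let $H^{s,p}$ have norm $\|u\|_{s,p}=\|\langle x\rangle^p(1-\Delta)^{s/2}u\|$. The **smoothing rate** $\rho\in[0,\infty]$ of a transition semigroup $P_t$ is the supremum of those $c\ge 0$ for which the following holds: for every $t>0$ there is $k$ such that
$$P_t:H^{s-ct,\,p+k}\to H^{s,p}\quad\text{is bounded for all }s,p\in\mathbb R .$$

We have $\|\partial^\alpha\delta_y\|_{-\sigma-|\alpha|,p}\le C\langle y\rangle^p$ for $\sigma>d/2$. So if $\rho t>d$, the function $p_t(x,y)=\langle P_t\delta_y,\delta_x\rangle$ is a transition density. For $|\alpha|+|\alpha'|<\rho t-d$ its derivatives are continuous, and for every $M$,
$$|\partial_x^\alpha\partial_y^{\alpha'}p_t(x,y)|\le C_M\langle x\rangle^{M+k}\langle y\rangle^{-M}.\tag{1}$$
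In particular, $\rho=\infty$ gives, for every $t>0$, a density that is smooth in $(x,y)$ and Schwartz in $y$.

### 1.3 Results

In the canonical (Marcus) equation
$$dX=V_0(X)\,dt+\sum_{i=1}^m V_i(X)\diamond dL^i,\tag{2}$$
the Brownian part is integrated in the Stratonovich sense, and a jump $z$ of $L$ moves $x$ to $e^{z\cdot V}(x)$.

**Theorem A.** *Assume* (H$_N$). *Suppose that the coordinates of $L$ split into independent blocks, and that the fields $V_i$ within each block commute. Then (2) satisfies*
$$\rho\ge\kappa_{HW}/K,\qquad K=K(m,N)<\infty .$$
*Consequently, if $L^1,\dots,L^m$ are independent, the following are equivalent:*

1. *$\kappa_{HW}=\infty$.*
2. *$L_1$ has a Schwartz density.*
3. *Every equation (2) satisfying some* (H$_N$) *has a Schwartz density for every starting point and every $t>0$.*

*The same equivalence holds for arbitrary $L$ if statement 3 is restricted to constant $V_1,\dots,V_m$.*

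The inequality gives 1⇒3. Taking $X=L$ gives 3⇒2, and the Fourier transform gives 2⇒1. For $X=L$, (1) gives $\rho\le\kappa_{HW}$, so the inequality is sharp up to the constant.

For example, Theorem A applies to $\nu=\sum_j j^2\delta_{2^{-j}}$. This measure is atomic, one-sided and of Blumenthal–Getoor index zero.

Theorem A is false for Itô equations (Example 1). For these we use a form of Kallenberg's condition. For $\vartheta\in(0,1]$ put
$$\kappa_\vartheta=\liminf_{r\to0}\ \inf_{|\theta|=1}\ \frac1{r^2\log(1/r)}\int_{|z|\le r,\ |\theta\cdot z|\ge\vartheta|z|}|z|^2\,\nu(dz).$$

**Theorem B.** *Assume* (H$_N$) *and $Q=0$. In (2), replace the jump maps by $\phi_z=e^{z\cdot V}+g_z$, where $\|D^jg_z\|_\infty\le C_j|z|^2$ for $j\ge0$ and $\sup_{z,x}|D\phi_z(x)^{-1}|<\infty$. Suppose that either $g\equiv0$, or $\int|z|^{2\beta}\nu(dz)<\infty$ for some $\beta<1$. Then*
$$\rho\ge\kappa_\vartheta/K(m,N,\beta,\vartheta).$$

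The choice $\phi_z=\mathrm{id}+z\cdot V$ is the Itô equation. No independence or commutation is assumed. Picard's condition $\int_{|z|\le r}(\theta\cdot z)^2\nu(dz)\asymp r^{2-\alpha}$, with $0<\alpha<2$, implies the moment condition and gives $\kappa_\vartheta=\infty$ for small $\vartheta$.

Finally, consider the equation of Bally and Clément in any dimension:
$$dX=V_0(X)\,dt+\int_E g_a(X_-)\,\mathcal N(dt,da).\tag{3}$$
Here $\mathcal N$ is a Poisson measure with intensity $dt\,\mu(da)$ on an abstract $\sigma$-finite space. We assume:

- $|g_a(0)|+\|D^jg_a\|_\infty\le C_j\bar g(a)$ for $j\ge1$, where $\bar g$ is bounded;
- $\int\bar g^\beta d\mu<\infty$ for some $\beta<1$;
- $\phi_a=\mathrm{id}+g_a$ satisfies $\sup_{a,x}|D\phi_a(x)^{-1}|<\infty$.

Put $\Delta_aW=\phi_a^*W-W$. For $\mathbf a=(a_1,\dots,a_q)$, let $\mathcal W_N(\mathbf a)$ consist of the fields obtained from $\Delta_{a_1}V_0,\dots,\Delta_{a_q}V_0$ by at most $N$ applications of the operations $\Delta_{a_j}$ and $[V_0,\cdot\,]$.

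**Theorem C.** *Suppose that for some $C$ and each small $r>0$ there are measurable sets $E_1(r),\dots,E_q(r)\subset E$ such that*
$$\max_{W\in\mathcal W_N(\mathbf a)}|\xi\cdot W(x)|\ge r\langle x\rangle^{-C}|\xi|\quad\text{for all }x,\xi\text{ and all }\mathbf a\in\textstyle\prod_jE_j(r).$$
*Then (3) satisfies $\rho\ge\kappa_J/K(q,N,\beta)$, where*
$$\kappa_J=\liminf_{r\to0}\min_j\frac{\mu(E_j(r))}{\log(1/r)}.$$

For $d=1$ we have $\Delta_aV_0=-\alpha/(1+g_a')$, where $\alpha$ is the function of [BC]. Their hypothesis H3, read with the upper limit that their proof uses, gives $\kappa_J\ge1/\theta$ by Markov's inequality. The waiting time for a $C^n$ density is therefore linear in $n$, where theirs is cubic. The condition $\beta<1$ cannot be relaxed to $\beta=1$, and Theorem 2 of [BC] also needs an additional hypothesis (Example 2).

With one scalar driver, Theorem C gives an exact criterion for each individual equation. It applies even when $L_t$ is singular.

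**Corollary D.** *Let $V_0,V_1\in C_b^\infty$. Let $L$ be real and equal to the sum of its jumps, with $\int|z|^\beta\nu(dz)<\infty$ for some $\beta<1$. Let $I+zDV_1$ be uniformly invertible for $z\in\operatorname{supp}\nu$. Suppose that $\max_W|\xi\cdot W(x)|\ge C^{-1}|\xi|$, where $W$ ranges over the fields in $\mathcal V_N$ with $n\ge1$. For $dX=V_0(X)dt+V_1(X_-)dL$ with any fixed starting point, the following are equivalent:*

1. *$\nu(|z|>r)/\log(1/r)\to\infty$ as $r\to0$.*
2. *$X_t$ has a Schwartz density for all $t>0$.*
3. *$X_t$ has a bounded density for all $t>0$.*

**Scope.** The coefficients are autonomous and the jumps of $L$ are bounded. If $\rho=\infty$ and arbitrary further jumps of finite intensity are added, conditioning on the last of them still gives absolute continuity. Unlike [HPZ, Theorem 1.1], we impose a lower bound on the brackets at infinity. I do not know whether Theorem A holds when dependent coordinates drive noncommuting fields.

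**Method.** If smoothing is too slow, there is a high-frequency function $U$ that is almost invariant under the stochastic flow and under many jumps. Its phase-space distribution must then concentrate where $\xi\cdot V_i(x)$ is small. Almost invariance passes this concentration to all brackets, contradicting (H$_N$).

Comparing displacements along flows is Hörmander's idea [Hö]. Arguing by contradiction with phase-space measures is standard in microlocal analysis [Ge], as are wave packets [CF]. An interpolation bootstrap for jump semigroups appears in [Zh].

## 2. A common framework

All our equations have a generator of the form
$$\mathcal Lf=V_0f+\tfrac12\sum Q_{ij}V_iV_jf+\int_E\big(f\circ\phi_a-f-(z(a)\cdot V)f\big)\,\mu(da),\qquad \phi_a=e^{z(a)\cdot V}+g_a .$$
The data satisfy:

- $z(a)$ and $\bar g(a)$ are bounded, and $\int(|z|^2+\bar g^\beta)\,d\mu<\infty$;
- $\|D^jg_a\|_\infty\le C_j\bar g(a)$ for $j\ge0$;
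- $\sup_{a,x}|D\phi_a(x)^{-1}|<\infty$.

Equation (3) is the case $m=0$. In that case the bound for $j=0$ is relaxed to $|g_a(x)|\le C\bar g(a)\langle x\rangle$.

We may assume $2/3\le\beta<1$, and we take $\beta=2/3$ if $g\equiv0$. Put
$$\gamma=1/\beta-1\in(0,\tfrac12].$$
We have absorbed the mean of $L$ into $V_0$, which preserves (H$_N$). Thus $L$ is a square-integrable martingale. Constants $C$ may depend on the equation.

We use the standard theory of stochastic flows [FK, Ku1]. The solutions form a flow $\Phi_t$ of smooth diffeomorphisms. For $j\ge1$, $p\ge1$ and $p'\in\mathbb R$, uniformly in $x$ and in bounded $t$,
$$\begin{gathered}
\mathbb E|D^j\Phi_t^{\pm1}(x)|^p\le C,\qquad \mathbb E\langle\Phi_t^{\pm1}(x)\rangle^{p'}\le C\langle x\rangle^{p'},\qquad \mathbb E\sup_{s\le t}|D\Phi_s(x)^{-1}|^2\le C,\\
\mathbb E|D^j(\Phi_t-\mathrm{id})(x)|^2\le Ct,\qquad \mathbb E\sup_{s\le t}|\Phi_s(x)-x|^2\le Ct\langle x\rangle^2 .
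\end{gathered}\tag{4}$$
These are the usual Burkholder–Gronwall estimates. They apply to $\Phi_t^{-1}$ because, by time reversal, it has the law of the flow with data $(-V_0,-V_i,\phi_a^{-1})$, which satisfy the same hypotheses. By (4) and Sobolev embedding on $B(x,1)$,
$$\mathbb P\Big(\sup_{B(x,1)}\big(|D\Phi_h-I|+|D^2\Phi_h|\big)>\delta\Big)\le Ch/\delta^2\qquad(h\le1).\tag{5}$$

**Boundedness.** The operator $P_tu=\mathbb E[u\circ\Phi_t]$ is bounded on every $H^{s,p}$, locally uniformly in $t$. Indeed, the chain rule, Cauchy–Schwarz and (4) give
$$|\partial^\alpha P_tu|^2\le C\sum_{|\alpha'|\le|\alpha|}\mathbb E|(\partial^{\alpha'}u)\circ\Phi_t|^2 .$$
Multiplying by $\langle x\rangle^{2p}$, integrating and changing variables proves the claim for integers $s\ge0$. The same argument applies to $P_t^*u=\mathbb E[\,u\circ\Phi_t^{-1}\,|\det D\Phi_t^{-1}|\,]$. Duality and complex interpolation give all $s$. In particular $P_t$ preserves the Schwartz space $\mathcal S$.

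**Energy.** Put
$$\mathcal E(u)=\sum Q_{ij}\langle V_iu,V_ju\rangle+\int_E\|u\circ\phi_a-u\|^2\,\mu(da).$$
Since $|\det D\phi_a^{-1}|-1+\operatorname{div}(z(a)\cdot V)=O(|z|^2+\bar g)$, the function $\mathcal L^*1$ is bounded. Hence for $0\le f\in\mathcal S$,
$$\int\mathcal Lf\le C\int f,\qquad \int P_tf\le e^{Ct}\int f.\tag{6}$$
The identity $2\operatorname{Re}\langle\mathcal Lu,u\rangle=\int\mathcal L|u|^2-\mathcal E(u)$ now gives, for $u\in\mathcal S$,
$$\frac d{dt}\|P_tu\|^2+\mathcal E(P_tu)\le C\|P_tu\|^2.\tag{7}$$

## 3. Slow smoothing produces almost invariant functions

For $\lambda\ge1$ put
$$M_{k,\lambda}(u)=\max\big(\lambda^{-k}\|u\|_{k,0},\ \lambda^k\|u\|_{-k,0},\ \|u\|_{0,k}\big).$$
By Hölder's inequality, for $1\le j\le k$,
$$M_{j,\lambda}(u)\le\|u\|^{1-j/k}M_{k,\lambda}(u)^{j/k}\le M_{k,\lambda}(u).\tag{8}$$

**Lemma 1.** *Let $c>0$. Suppose that for every $t>0$ there is an integer $k$ such that $\|P_tu\|\le\lambda^{-ct}M_{k,\lambda}(u)$ for all $u\in\mathcal S$ and $\lambda\ge k$. Then $\rho\ge c$.*

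*Proof.* Let $0<c't<b<ct$. The Littlewood–Paley piece $u_\lambda$ of $u$ at dyadic frequency $\lambda$ satisfies $M_{k,\lambda}(u_\lambda)\le C\lambda^b\|u\|_{-b,k}$. Summing, and using $L^2$ boundedness for low frequencies, shows that $P_t:H^{-b,k}\to H^{0,0}$ is bounded.

Interpolate with $P_t:H^{s/\theta,p/\theta}\to H^{s/\theta,p/\theta}$, where $(1-\theta)b=c't$. This gives $P_t:H^{s-c't,p+k}\to H^{s,p}$ for all $s,p$. ∎

From now on, functions may take values in the Hilbert space $\mathcal H=L^2(\mathbb R)$. Let $R_h$ be the unitary shift $(R_hw)(s)=w(s+h)$ on $\mathcal H$.

**Lemma 2.** *Let $c>\rho$. There are $\lambda=\lambda_n\to\infty$ and $U=U_n\in\mathcal S(\mathbb R^d;\mathcal H)$ with $\|U\|=1$ such that:*

- **(Q1)** $M_{1,\lambda}(U)\le\lambda^{o(1)}$;
- **(Q2)** $\mathcal E(U)\le3c\log\lambda$;
- **(Q3)** $\sup_{0\le h\le\lambda^{-b}}\mathbb E\|U\circ\Phi_h-R_hU\|^2\to0$ *for every $b>0$.*

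*Proof.* By Lemma 1 there are a fixed $t>0$, numbers $\lambda=\lambda_n\ge n$ and functions $u=u_n\in\mathcal S$ with
$$M_{n,\lambda}(u)=1,\qquad\|P_tu\|>\lambda^{-ct}.$$
In particular $\|u\|\le1$. Divide $[0,t]$ into $\lceil\log^2\lambda\rceil$ intervals of equal length $\tau$. For one of them, say $[s_0,s_0+\tau]$,
$$\|P_{s_0+\tau}u\|\ge\lambda^{-c\tau}\|P_{s_0}u\|.$$

Put $v_s=P_{s_0+s}u/\|P_{s_0}u\|$ for $0\le s\le\tau$. Since $\tau\log\lambda\to0$, (7) shows that $\|v_s\|\to1$ uniformly in $s$, and that
$$\int_0^\tau\mathcal E(v_s)\,ds\le1-\lambda^{-2c\tau}+C\tau\le\tau(2c\log\lambda+C).$$

Also $\|P_{s_0}u\|\ge C^{-1}\lambda^{-ct}$, so $M_{k,\lambda}(v_s)\le C_k\lambda^{ct}$ whenever $n\ge k$. As $k$ is arbitrary, (8) gives $M_{1,\lambda}(v_s)\le\lambda^{o(1)}$ uniformly in $s$.

Define $U(x)(s)=\tau^{-1/2}v_s(x)1_{[0,\tau]}(s)$. For $0\le s\le\tau-h$ we have $\mathbb E[v_s\circ\Phi_h]=v_{s+h}$. By (6),
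$$\mathbb E\|v_s\circ\Phi_h-v_{s+h}\|^2=\int P_h|v_s|^2-\|v_{s+h}\|^2\le e^{Ch}\|v_s\|^2-\|v_{s+h}\|^2=o(1).$$
The remaining values of $s$ contribute $O(h/\tau)=o(1)$ to the quantity in (Q3). Dividing $U$ by $\|U\|=1+o(1)$ gives all three properties for large $n$. ∎

In Sections 4 and 5 we fix such a sequence. The index $n$ is suppressed, and limits are taken as $n\to\infty$.

## 4. The phase-space measure

Fix $\chi\in C_c^\infty(B(0,1))$ with $\|\chi\|=1$. Put $\ell=\lambda^{-2/3}$ and
$$Tf(x,\xi)=\Big(\frac\ell{2\pi}\Big)^{d/2}\int e^{-i\ell y\cdot\xi}\,\chi(y)f(x+\ell y)\,dy .$$
By Plancherel's theorem, $T$ is an isometry into $L^2(dx\,d\xi)$. It commutes with $R_h$. Define the probability measure
$$\mathfrak m=|TU(x,\xi)|_{\mathcal H}^2\,dx\,d\xi .$$

Its $x$-marginal is $|U|^2$ convolved with a probability density supported in $B(0,\ell)$. Its $\xi$-marginal is $|\hat U|^2$ convolved with $\ell^d|\hat\chi(\ell\,\cdot)|^2$, which lives at scale $\lambda^{2/3}$. So (Q1) and Chebyshev's inequality give, for every $\delta>0$,
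$$\mathfrak m\big\{\langle x\rangle\le\lambda^\delta,\ \lambda^{1-\delta}\le|\xi|\le\lambda^{1+\delta}\big\}\to1.\tag{9}$$

The cotangent lift $\hat\phi(x,\xi)=(\phi(x),D\phi(x)^{-\mathsf T}\xi)$ of a diffeomorphism preserves $dx\,d\xi$. Composition with $\hat\phi$ turns the function $\xi\cdot W(x)$ into $\xi\cdot\phi^*W(x)$.

**Lemma 3.** *Let $\phi$ be a smooth diffeomorphism and let $\delta\le1/2$. Let $G$ be a measurable set of points $x$ such that $|D\phi-I|+|D^2\phi|\le\delta$ on $B(x,1)$. Then*
$$\big\|1_G(x)\big[T(f\circ\phi)-(Tf)\circ\hat\phi\big]\big\|\le C\delta\|f\|+C\ell^2\|\nabla f\|.\tag{10}$$
*If also $|\phi(x)-x|\le\delta'\le\ell$ on $G$, then*
$$\big\|1_G(x)\big[T(f\circ\phi)-e^{i\xi\cdot(\phi(x)-x)}Tf\big]\big\|\le C\frac{\delta'}\ell\|f\|+C\delta\ell\|\nabla f\|.\tag{11}$$
*Here $C$ depends only on $\chi$ and $d$.*

*Proof.* Fix $x\in G$ and put $J=D\phi(x)$. As a function of $\xi$, $T(f\circ\phi)$ is the normalized Fourier transform of $\chi\cdot(f\circ F_1)$, where $F_1(y)=\phi(x+\ell y)$. After an affine change of variable, the other term is the transform of $\tilde\chi\cdot(f\circ F_0)$, where:

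- in (10), $\tilde\chi(y)=|\det J|\,\chi(Jy)$ and $F_0(y)=\phi(x)+\ell Jy$;
- in (11), $\tilde\chi(y)=\chi\big(y+(\phi(x)-x)/\ell\big)$ and $F_0(y)=\phi(x)+\ell y$.

We have $|\chi-\tilde\chi|\le A\,1_{|y|\le2}$, and $|F_1-F_0|\le A'$ on the unit ball. The pair $(A,A')$ is $(C\delta,\ell^2)$ in the first case and $(C\delta'/\ell,\delta\ell)$ in the second.

On the unit ball, each convex combination of $F_0$ and $F_1$ has derivative within $\ell/2$ of $\ell I$. It is therefore injective, with Jacobian at least $(\ell/2)^d$. The fundamental theorem of calculus and a change of variables give
$$\int|\chi\, f\circ F_1-\tilde\chi\, f\circ F_0|^2dy\le C\ell^{-d}\int_{B(\phi(x),3\ell)}\big(A^2|f|^2+A'^2|\nabla f|^2\big).$$
Now integrate over $x\in G$, where $\det D\phi\ge2^{-d}$. ∎

For a sequence of vector fields $W=W_n$ and $\varepsilon\in(0,1)$, define the **defect**
$$\operatorname{def}_\varepsilon(W)=\sup_{\delta>0}\ \limsup_n\ \mathfrak m\big\{|\xi\cdot W(x)|>\lambda^{1-\varepsilon+\delta}\big\}.$$
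It is nondecreasing in $\varepsilon$, and $\operatorname{def}_\varepsilon(W\pm W')\le\operatorname{def}_\varepsilon(W)+\operatorname{def}_\varepsilon(W')$.

Call a sequence of diffeomorphisms $\phi=\phi_n$ *small* if $\|D\phi-I\|_\infty+\|D^2\phi\|_\infty\to0$. Put
$$\operatorname{cost}(\phi)=\limsup_n\|U\circ\phi-U\|^2 .$$
Since $\ell^2\|\nabla U\|\to0$, (10) gives, for small $\phi$,
$$\|TU\circ\hat\phi-TU\|\le\|U\circ\phi-U\|+o(1).\tag{12}$$

**Lemma 4.**

(a) *If $\phi$ is small, then $\operatorname{def}_\varepsilon(\phi^*W)\le2\operatorname{def}_\varepsilon(W)+2\operatorname{cost}(\phi)$.*

(b) *If $h\le\lambda^{-b}$ for some $b>0$, then $\mathbb E\,\mathfrak m(\hat\Phi_h^{-1}A)\le\mathfrak m(A)+o(1)$ for any Borel sets $A=A_n$.*

(c) $\displaystyle\operatorname{def}_\varepsilon(W)\le\limsup_n\sup_{0\le h\le\lambda^{-1+\varepsilon}}\int|e^{ih\xi\cdot W(x)}-1|^2\,d\mathfrak m$.

(d) *If a finite family of sequences satisfies $\max_W|\xi\cdot W(x)|\ge\lambda^{-\varepsilon/2}\langle x\rangle^{-C}|\xi|$ for large $n$, then $\sum_W\operatorname{def}_\varepsilon(W)\ge1$.*

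*Proof.* (a) Since $\hat\phi$ preserves volume, (12) gives
$$\mathfrak m(\hat\phi^{-1}A)^{1/2}\le\mathfrak m(A)^{1/2}+\|U\circ\phi-U\|+o(1).$$
Apply this to $A=\{|\xi\cdot W|>\lambda^{1-\varepsilon+\delta}\}$.

(b) Apply (10) to $\phi=\Phi_h$, with $\delta=\lambda^{-b/4}$ and the largest admissible set $G$. By (5), $\mathbb E\,\mathfrak m\{x\notin G\}\to0$. By (10) and (Q3),
$$\mathbb E\|1_G(R_hTU-TU\circ\hat\Phi_h)\|^2\to0 .$$
Since $|R_hTU|_{\mathcal H}=|TU|_{\mathcal H}$ pointwise, the conclusion follows as in (a).

(c) If $|y|h_0\ge2$, the average of $|e^{ihy}-1|^2$ over $h\in[0,h_0]$ is at least $1$.

(d) By (9), $\max_W|\xi\cdot W|>\lambda^{1-3\varepsilon/4}$ with $\mathfrak m$-probability tending to one. ∎

## 5. Brackets with the drift

Call $W=W_n$ *tempered* if, for each $j\ge0$, $|D^jW(x)|\le C_j\langle x\rangle^{C_j}$ uniformly in $n$. Write $W_i=[V_i,W]$ and $W_{ij}=[V_i,[V_j,W]]$. Sums over $i,j$ run from $1$ to $m$. The next lemma replaces Norris' lemma.

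**Lemma 5.** *For tempered $W$,*
$$\operatorname{def}_{\gamma\varepsilon/2}(W_0)\le2\operatorname{def}_\varepsilon(W)+\sum_i\operatorname{def}_\varepsilon(W_i)+\sum_{i,j}\operatorname{def}_\varepsilon(W_{ij}).$$

*Proof.* Write $Z=O_P(h^b)$ if, for some $C$, the variables $Z/(h^b\langle x\rangle^C)$ are tight, uniformly in $n$, $x$ and $h\in(0,1]$.

Suppose that $H$ is adapted and càdlàg, with $\sup_{s\le h}|H_s|=O_P(h^b)$. Then, uniformly on $[0,h]$:

- $\int H_-\,dL^i=O_P(h^{b+1/2})$, by truncating $H$ and applying Doob's inequality;
- $\int H\,ds$ and $\int H_-\,d[L^i,L^j]$ are $O_P(h^{b+1})$.

For the sum over jumps up to time $h$ we have
$$\sum(|z|^3+\bar g)\le\Big(\sum|z|^2\Big)^{3/2}+\Big(\sum\bar g^\beta\Big)^{1/\beta}=O_P(h^{1+\gamma}),\tag{13}$$
because both inner sums have mean $O(h)$.

Put $Y_s(W)=\Phi_s^*W(x)$. By (4), $\sup_{s\le h}|Y_s(W)|=O_P(1)$. Taylor's formula gives
$$\phi_a^*W-W=\sum z_iW_i+\tfrac12\sum z_iz_jW_{ij}+O\big((|z|^3+\bar g)\langle x\rangle^C\big).$$
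Hence Itô's formula and (13) give, uniformly for $t\le h$,
$$\begin{aligned}Y_t(W)=W(x)&+\int_0^tY_s(W_0)\,ds+\sum_j\int_0^tY_{s-}(W_j)\,dL_s^j\\&+\frac12\sum_{i,j}\int_0^tY_{s-}(W_{ij})\,d[L^i,L^j]_s+O_P(h^{1+\gamma}).\end{aligned}$$

This holds for every tempered field, so it can be iterated. It first gives $Y_t(W)=W(x)+O_P(h^{1/2})$. Substituting this for the integrands gives $Y_t(W)=W(x)+\sum_iL_t^iW_i(x)+O_P(h)$. A further substitution gives
$$Y_h(W)=W(x)+hW_0(x)+\sum_iL_h^iW_i(x)+\sum_{i,j}I^{ij}W_{ij}(x)+O_P(h^{1+\gamma}),\tag{14}$$
where $I^{ij}=\int_0^hL^i_{s-}dL^j_s+\frac12[L^i,L^j]_h$.

Take $h=\lambda^{-\varepsilon/2}$, fix $\delta>0$, and work under $\mathfrak m\otimes\mathbb P$. Let $S$ be the right side of the lemma. By Lemma 4(b) and (9), the following hold outside an event of probability at most $S+o(1)$:

- the pairings of $\xi$ with $Y_h(W)$, $W$, all $W_i$ and all $W_{ij}$ have modulus at most $\lambda^{1-\varepsilon+\delta}$;
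- all $|L_h^i|$ and $|I^{ij}|$ are at most $1$;
- the pairing of $\xi$ with the remainder in (14) has modulus at most $\lambda^{1+\delta}h^{1+\gamma}$.

When these hold, (14) gives
$$|\xi\cdot W_0(x)|\le C\lambda^{1-\varepsilon/2+\delta}+\lambda^{1-\gamma\varepsilon/2+\delta}.$$
Since $\delta$ is arbitrary and $\gamma<1$, the lemma follows. ∎

## 6. Proofs of Theorems A and B

Let $\kappa$ be the relevant index. We may assume $\rho<\infty$ and $\kappa>0$. Fix $c>\rho$ and $0<\kappa'<\kappa$, take $U$ from Lemma 2, and put
$$\eta=c/\kappa'.$$
Constants $K$ depend only on the parameters listed in the theorem. It suffices to prove $K\eta\ge1$, since we can then let $c\downarrow\rho$ and $\kappa'\uparrow\kappa$.

We shall prove, for $1\le i\le m$, tempered $W$ and $0<\varepsilon\le1/4$,
$$\operatorname{def}_{1/4}(V_i)\le K\eta,\tag{P1}$$
$$\operatorname{def}_{\varepsilon/2}([V_i,W])\le K\big(\operatorname{def}_\varepsilon(W)+\eta/\varepsilon\big).\tag{P2}$$

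These two estimates suffice. Two applications of (P2), followed by Lemma 5, give
$$\operatorname{def}_{\gamma\varepsilon/8}([V_0,W])\le K\big(\operatorname{def}_\varepsilon(W)+\eta/\varepsilon\big).$$
By induction, $\operatorname{def}_{\varepsilon_N}(W)\le K\eta$ for all $W\in\mathcal V_N$, where $\varepsilon_N=\frac14(\gamma/8)^N$. Then (H$_N$) and Lemma 4(d) give $1\le K\eta$.

### 6.1 Theorem A

Let $I$ be the block containing $i$. By independence, $Q$ is block diagonal and $\nu$ is carried by the union of the block subspaces. Write $Q_I=\sum_lq_lq_l^{\mathsf T}$ and $\nu_I$ for the parts belonging to $\mathbb R^I$.

Since the fields of the block commute,
$$\pi(z)f=(\det De^{z\cdot V})^{1/2}\,f\circ e^{z\cdot V}$$
is a strongly continuous unitary representation of $\mathbb R^I$. By the spectral theorem there is a probability measure $\sigma$ on $\mathbb R^I$ such that
$$\|\pi(z)U-U\|^2=\int|e^{iz\cdot\zeta}-1|^2\,\sigma(d\zeta).$$

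For bounded $z$ we have $\|\pi(z)U-U\circ e^{z\cdot V}\|\le C|z|$. The generator of $\pi$ in direction $q$ is $A_q=q\cdot V+\frac12\operatorname{div}(q\cdot V)$. Therefore, by (Q2), for large $n$,
$$\int\psi\,d\sigma=\frac12\sum_l\|A_{q_l}U\|^2+\frac12\int\|\pi(z)U-U\|^2\nu_I(dz)\le\mathcal E(U)+C\le4c\log\lambda .$$

Fix $b>0$. Since $\psi(\zeta)\ge\kappa'\log|\zeta|$ for large $\zeta$, Markov's inequality gives $\sigma\{|\zeta|>\lambda^{b/2}\}\le8\eta/b$. It follows that
$$\sup_{z\in\mathbb R^I,\ |z|\le\lambda^{-b}}\|U\circ e^{z\cdot V}-U\|^2\le32\eta/b+o(1).\tag{15}$$

*Proof of* (P1). Let $0\le h\le\lambda^{-3/4}$ and $\phi=e^{hV_i}$. Apply (11) with $G=\mathbb R^d$ and $\delta=\delta'=C\lambda^{-3/4}$. Its right side tends to zero. Moreover
$$\xi\cdot(\phi(x)-x)=h\,\xi\cdot V_i(x)+O(|\xi|\lambda^{-3/2}).$$
By (9), uniformly in $h$,
$$\int|e^{ih\xi\cdot V_i}-1|^2d\mathfrak m=\|U\circ\phi-U\|^2+o(1).$$
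Now (15) and Lemma 4(c) give (P1).

*Proof of* (P2). Let $h=\lambda^{-\varepsilon/2}$ and $\phi=e^{hV_i}$. This sequence is small, and $\operatorname{cost}(\phi)\le64\eta/\varepsilon$ by (15). Also
$$[V_i,W]=h^{-1}(\phi^*W-W)+O(h\langle x\rangle^C).$$
By (9), $\operatorname{def}_{\varepsilon/2}([V_i,W])\le\operatorname{def}_\varepsilon(\phi^*W)+\operatorname{def}_\varepsilon(W)$. Lemma 4(a) gives (P2). This proves Theorem A. ∎

### 6.2 Theorem B

Choose a $\vartheta/2$-net $(\theta_j)$ of the unit sphere of $\mathbb R^m$ with at most $K$ points. Put
$$\Gamma_j(r)=\{z:\ 0<|z|\le r,\ |\theta_j\cdot z|\ge\vartheta|z|\}.$$
For small $r$ and every $j$,
$$\int_{\Gamma_j(r)}|z|^2\nu(dz)\ge\kappa'r^2\log(1/r).\tag{16}$$
For $\zeta\ne0$, let $j(\zeta)$ be the first index with $|\theta_j-\zeta/|\zeta||\le\vartheta/2$. Then
$$|\zeta\cdot z|\ge\tfrac\vartheta2|\zeta||z|\qquad\text{for }z\in\Gamma_{j(\zeta)}(r).\tag{17}$$

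*Proof of* (P1). Put $\zeta=(\xi\cdot V_i(x))_{1\le i\le m}$. Partition the set $\{|\zeta|>\lambda^{3/4},\ |\xi|\le\lambda^{5/4}\}$ into $O(\log\lambda)$ sets $\Omega$. On each of them, $j(\zeta)=j$ is constant and $1/(2r)<|\zeta|\le1/r$ for one fixed $r\le\lambda^{-3/4}$.

On $\Omega$, for $z\in\Gamma_j(r)$,
$$\xi\cdot(\phi_z(x)-x)=\zeta\cdot z+O(\lambda^{5/4}|z|^2)=\zeta\cdot z+O(\lambda^{-1/4}|z|/r).$$
By (17), for large $n$ the modulus of this phase lies between $\vartheta|z|/(5r)$ and $2$. Apply (11) with $\delta=\delta'=C|z|$ to get
$$\frac{\vartheta|z|}{8r}\,\mathfrak m(\Omega)^{1/2}\le\|1_\Omega T(U\circ\phi_z-U)\|+C|z|\lambda^{2/3}.$$
Square, integrate over $\Gamma_j(r)$, and divide by $\int_{\Gamma_j(r)}|z|^2\nu(dz)$. By (16),
$$\mathfrak m(\Omega)\le\frac K{\kappa'\log\lambda}\int\|1_\Omega T(U\circ\phi_z-U)\|^2\nu(dz)+Cr^2\lambda^{4/3}.$$
The last term is at most $C\lambda^{-1/6}$. Summing over the disjoint sets $\Omega$, and using (Q2) and (9), gives $\mathfrak m\{|\zeta|>\lambda^{3/4}\}\le K\eta+o(1)$. This implies (P1).

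*Proof of* (P2). Put $r=\lambda^{-\varepsilon/2}$. By (16) and (Q2), for each $j$ there is $z_j\in\Gamma_j(r)$ with
$$\|U\circ\phi_{z_j}-U\|^2\le\frac{6\eta}\varepsilon\,\frac{|z_j|^2}{r^2}.$$
Put $k_j=\lfloor r/|z_j|\rfloor$, and let $\Psi_j$ be the $k_j$-th iterate of $\phi_{z_j}$.

By the chain rule and the discrete Gronwall lemma, all iterates up to the $k_j$-th are $\mathrm{id}+O(r)$ in $C^2_b$. So $\Psi_j$ is small. Each step adds $z_j\cdot V+O(r|z_j|)$ in $C_b^1$, and therefore
$$\Psi_j=\mathrm{id}+k_jz_j\cdot V+O(r^2)\quad\text{in }C_b^1 .$$
The Jacobians of the iterates are $1+O(r)$. Telescoping thus gives $\operatorname{cost}(\Psi_j)\le6\eta/\varepsilon$.

Put $\zeta'=(\xi\cdot[V_i,W](x))_{1\le i\le m}$. Then
$$k_j\,z_j\cdot\zeta'=\xi\cdot(\Psi_j^*W-W)+O(r^2\langle x\rangle^C|\xi|).$$
Since $k_j|z_j|\ge r/2$, (17) gives
$$|\zeta'|\le\frac4{\vartheta r}\max_j|\xi\cdot(\Psi_j^*W-W)|+Cr\langle x\rangle^C|\xi|.$$
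Now (9) and Lemma 4(a) give (P2). This proves Theorem B. ∎

## 7. Regularization by jump times

### Proof of Theorem C

Here $m=0$. Choose $c$, $\kappa'$, $\eta$ and $U$ as in Section 6, and put $\varepsilon_0=(1-\beta)/2\le1/6$.

*Step 1: the time shift acts by a phase.* Let $h=h_n$ be any sequence with $0\le h\le\lambda^{-1+\varepsilon_0}$. By (3), (4) and (13),
$$\Phi_h(x)=x+hV_0(x)+O_P(h^{1+\gamma}).$$
Since $(1-\varepsilon_0)(1+\gamma)>1$, (9) shows that
$$\xi\cdot(\Phi_h(x)-x)-h\,\xi\cdot V_0(x)\to0\quad\text{in }\mathfrak m\otimes\mathbb P\text{-probability}.$$

Apply (11) to $\Phi_h$ with $\delta=\lambda^{-3/8}$, $\delta'=\lambda^{-3/4}$ and the largest admissible $G$. The right side tends to zero. Since $h\le\lambda^{-5/6}$, (5) and the expansion above give $\mathbb E\,\mathfrak m\{x\notin G\}\to0$. Using (Q3) on $G$, and $|R_hTU|_{\mathcal H}=|TU|_{\mathcal H}$ off $G$, we obtain
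$$\big\|(R_h-e^{ih\xi\cdot V_0(x)})\,TU\big\|\to0.\tag{18}$$

*Step 2: the first discrete bracket.* Let $\phi$ be small. Composing (18) with $\hat\phi$ gives
$$\big\|(R_h-e^{ih\xi\cdot\phi^*V_0})(TU\circ\hat\phi)\big\|\to0 .$$
Replace $TU\circ\hat\phi$ by $TU$ using (12), and subtract (18). This gives
$$\big\|(e^{ih\xi\cdot(\phi^*V_0-V_0)}-1)\,TU\big\|\le2\|U\circ\phi-U\|+o(1).$$
The sequence $h_n$ was arbitrary, so Lemma 4(c) yields
$$\operatorname{def}_{\varepsilon_0}(\phi^*V_0-V_0)\le4\operatorname{cost}(\phi).\tag{19}$$

*Step 3: choice of jumps.* Put $\varepsilon=\varepsilon_0(\gamma/2)^N$ and $r=\lambda^{-\varepsilon/2}$. The set $\{\bar g>(\log\lambda)^{-1/2}\}$ has measure $O(\sqrt{\log\lambda})$. After removing it, each $E_j(r)$ still has measure at least $\kappa'\log(1/r)$ for large $n$.

By (Q2) we can therefore choose $a_j\in E_j(r)$ such that $\phi_{a_j}$ is small and $\operatorname{cost}(\phi_{a_j})\le6\eta/\varepsilon$.

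All fields in $\mathcal W_N(\mathbf a)$ are tempered. Start from (19), use Lemma 4(a) for each $\Delta_{a_j}$, and use Lemma 5, whose sums are now empty, for each $[V_0,\cdot\,]$. We obtain $\operatorname{def}_\varepsilon(W)\le K\eta$ for every $W\in\mathcal W_N(\mathbf a)$. The hypothesis and Lemma 4(d) give $1\le K\eta$. ∎

### Proof of Corollary D

(1⇒2) For every $k$,
$$\|z^{-1}\Delta_zW-[V_1,W]\|_{C_b^k}\le C_k|z|\,\|W\|_{C_b^{k+2}}.$$
So a field in $\mathcal W_N(z)$ containing $j\le N+1$ operations $\Delta_z$ equals $-z^j(W'+O(z))$, where $W'\in\mathcal V_N$ is the corresponding Lie bracket. Every nonzero bracket with $n\ge1$ arises in this way. Theorem C therefore applies with $E_1(r)=\{r^{1/(N+2)}\le|z|\le z_0\}$ for a small fixed $z_0$, and $\kappa_J=\infty$.

(2⇒3) This is immediate.

(3⇒1) With probability $e^{-t\nu(|z|>r)}$ there is no jump larger than $r$ up to time $t$. Independently, with probability at least $1/2$, the other jumps have total size at most $C_tr^{1-\beta}$. On the intersection of these events, Gronwall's lemma puts $X_t$ within $C_tr^{1-\beta}$ of $e^{tV_0}(x)$. A bounded density thus forces
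$$\liminf_{r\to0}\frac{\nu(|z|>r)}{\log(1/r)}\ge\frac{d(1-\beta)}t .$$
Let $t\to0$. ∎

## 8. Two examples on the hypotheses

**Example 1: Theorem A fails for Itô equations.** This is a familiar type of example. Let $L^1$ be symmetric and pure-jump, with Lévy measure $z^{-2}1_{|z|\le1}dz$, and let $L^2=[L^1,L^1]$. Restricting the integral defining $\psi$ to $|z|\le(|\zeta_1|+|\zeta_2|^{1/2})^{-1}$ gives $\psi(\zeta)\gtrsim|\zeta|^{1/2}$ for large $\zeta$. So $\kappa_{HW}=\infty$.

Take $V_0=0$, $V_1=\partial_1+2f(x_1)\partial_2$ and $V_2=\partial_2$, where $f\in C_b^\infty$ and $f(x)=x$ on $[-1,1]$. The two fields commute and span uniformly. Yet the Itô solution started at $0$ satisfies $X^2=(X^1)^2$ as long as $|L^1|\le1$. For small $t$ its law charges a parabola.

**Example 2: Theorem C fails for $\beta=1$.** Take $d=1$ and $V_0(x)=x$. Starting from a large $N_1$, put
$$s_k=e^{-\sqrt{N_k}},\qquad N_{k+1}=s_k^{-3},\qquad r_k=N_k^{-2}.$$
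Use two families of jumps:

- type $A_k$: $x\mapsto x+r_k(x+2^{1-k})$, at rate $N_k$;
- type $B_k$: $x\mapsto x+s_k$, at rate $2^{-k}/s_k$.

Then $\int\bar g\,d\mu<\infty$. The field $\Delta_aV_0$ is constant. It equals $2^{1-k}r_k/(1+r_k)$ for $A_k$ and $s_k$ for $B_k$.

Order the types as $A_1,B_1,A_2,B_2,\dots$. The rate of each type, divided by the value of $\log(1/\Delta_aV_0)$ for the next type, tends to infinity. Hence $\kappa_J=\infty$.

Fix $t>0$. With probability at least $\exp(-CtN_k^{1/3})$, no jump with index less than $k$ occurs before time $t$. Condition on this event.

The jumps $B_j$ with $j\ge k$ have total mean drift $2^{1-k}$. So $Y=X+2^{1-k}$ solves
$$dY=Y\,dt+r_kY_-\,dn_t+dM+dA .$$
Here $n_t$ counts the jumps $A_k$, and $M$ is a martingale with $\mathbb EM_t^2\le ts_k$. The process $A$ collects the jumps $A_j$ with $j>k$, and its expected variation is $O(s_k^3)$.

By variation of constants, with conditional probability at least $1/2$,
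$$n_t\le2tN_k\qquad\text{and}\qquad|Y_t-Y_0e^t(1+r_k)^{n_t}|\le C\sqrt{s_k}.$$
Thus a subset of a fixed bounded interval, of Lebesgue measure $O(N_ke^{-\sqrt{N_k}/2})$, has probability at least $\frac12\exp(-CtN_k^{1/3})$. Letting $k\to\infty$ shows that $X_t$ has no locally bounded density, for any $t>0$.

Lay the types consecutively on $E=\mathbb R_+$, with Lebesgue measure and $E_n=[0,n]$. The example then satisfies hypotheses H1–H3 of [BC] with $\theta=0$. So Theorem 2 of the arXiv version of that paper does not hold as stated. Its proof differentiates $X_t$ in one jump time, but $X_t$ is discontinuous when that time crosses the time of a noncommuting jump.
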